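\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\la{\lambda}
\def\al{\alpha}
\def\hpi{\widehat{\pi}}
\def\hK{\widehat K}
\def\x{{\mathbf x}}
\def\y{{\mathbf y}}
\newcommand{\qed}{{\hfill\rule{4pt}{7pt}}\medskip}
\def\Proof{\noindent{\it Proof.}\ }

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}
{\bf \large A constant term proof of the non-symmetric Cauchy formulas\\
for the classical groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fu and Lascoux expanded non-symmetric analogues of the kernels of
Cauchy and Littlewood in terms of key polynomials of types $A$, $B$,
$C$, $BC$ and $D$. We prove all these expansions by one short
argument. The coefficients indexed by dominant vectors are constant
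terms, which are evaluated by putting $\y=\x$. The other coefficients
follow from the action of a divided difference on a single factor.
The orthogonality of key polynomials, which we need, is proved by
comparing Euclidean norms of exponents.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $\x=\{x_1,\ldots,x_n\}$ and $\y=\{y_1,\ldots,y_n\}$ be
indeterminates. Cauchy's formula
$$ \prod_{i,j}(1-x_iy_j)^{-1}=\sum_\la s_\la(\x)\,s_\la(\y) $$
has companions, due to Littlewood \cite{Littlewood}, in which
$s_\la(\y)$ is replaced by a symplectic or an orthogonal character. Fu
and Lascoux \cite{FL} refined these formulas by means of the kernels
\begin{eqnarray*}
\Omega^A &:=& \frac{1}{\prod_{i+j\leq n+1}(1-x_iy_j)}\,,\\[2pt]
\Omega^{BC} &:=& \frac{\prod_{i<j}(1-x_ix_j)\,\prod_i(1+\beta x_i)}
   {\prod_{i,j}(1-x_iy_j)\ \prod_{i\leq j}(1-x_i/y_j)}\,,\\[2pt]
\Omega^{D} &:=& \frac{\prod_{i\leq j}(1-x_ix_j)}
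   {\prod_{i,j}(1-x_iy_j)\ \prod_{i\leq j}(1-x_i/y_j)}\,.
\end{eqnarray*}
The values $\beta=1$ and $\beta=0$ of the parameter give the types $B$
and $C$. Their main theorem \cite[Th.~6]{FL} writes each kernel as a
multiplicity-free sum of products of a key polynomial $\hK$ in $\x$ by
a key polynomial $K$ in $\y$. Our aim is a simpler proof of this
theorem (Th.~\ref{th:main} below), for all types and arbitrary
$\beta$.

The type $A$ formula goes back to Lascoux \cite{Lascoux}. It has since
been obtained from insertion algorithms \cite{AE,Pena}, from
Lakshmibai--Seshadri paths \cite{CK}, and from filtrations by Demazure
modules \cite{FKM,KM}. For the types $BC$ and $D$, the only proof
known to us is that of \cite{FL}, which consists of three separate
computations. A sum of $n!$ products of divided differences is
factorized and applied to a generating function, giving $\Omega^A$ by
induction on $n$. Two words of about $n^2/2$ divided differences, one
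for $BC$ and one for $D$, are then applied letter by letter to a type
$A$ kernel. One has to keep track of the factors created at each
letter, and to identify the images of the key polynomials under both
words.

We need none of these operators and no reduced decomposition, and we
treat the three types together. We expand the kernel in the key
polynomials in $\y$ and read off the coefficients with a scalar
product. For a dominant index, the coefficient is found by putting
$\y=\x$ (Lemma~\ref{le:dominant}). For the other indices, it is enough
to observe that divided differences in $\x$ and in $\y$ have the same
effect on the kernel (Lemma~\ref{le:exchange}). No result of \cite{FL}
is assumed.

Several ingredients come from earlier work. The scalar products, the
self-adjointness of the divided differences, and the orthogonality of
key polynomials are due to Fu and Lascoux \cite[Th.~8, Th.~15]{FL},
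who relate them to Ion's work \cite{Ion} but do not apply them to the
kernels. Our proof of orthogonality starts from self-adjointness, as
theirs does. It is much shorter because we compare exponents by their
norms (a device used by van der Kallen \cite{vdK}) rather than by
dominance. In type $A$, Lemmas \ref{le:dominant} and
\ref{le:exchange} are degenerate forms of properties found by Mimachi
and Noumi \cite[Th.~B, Lemma~2.4]{MN} for a kernel attached to
non-symmetric Macdonald polynomials. Their derivation uses iterated
residues, together with $q$-Dunkl operators and Cherednik's norm
formula. Finally, Blasiak, Haiman, Morse, Pun and Seelinger
\cite{BHMPS} point out that, given orthogonality, Lascoux's formula is
equivalent to a reproducing property of the type $A$ kernel.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Weyl groups}

Fix one of the types $A$, $BC$, $D$, with $n\geq2$ in type $D$. Let
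$e_1,\ldots,e_n$ be the standard basis of $\Z^n$, let $u\cdot v$ be the
usual inner product, and $\|v\|^2=v\cdot v$. The \emph{positive roots}
are the $e_i-e_j$ $(i<j)$, to which one adds the $e_i+e_j$ with
$i\leq j$ in type $BC$, and with $i<j$ in type $D$. The \emph{simple
roots} are $\al_i=e_i-e_{i+1}$ $(1\leq i<n)$, together with
$$ \al_n=2e_n\quad(\text{type }BC),\qquad
   \al_n=e_{n-1}+e_n\quad(\text{type }D). $$
The reflection $s_i$ along $\al_i$, written on the right, preserves
norms and permutes the positive roots other than $\al_i$. For $i<n$ it
exchanges $v_i$ and $v_{i+1}$. In type $BC$ one has
$vs_n=[\ldots,v_{n-1},-v_n]$. In type $D$ one has
$vs_n=[\ldots,-v_n,-v_{n-1}]$; this is the $\tau_n$ of \cite{FL}. We
also put $v\omega=[v_n,\ldots,v_1]$.

A vector $\la\in\Z^n$ is \emph{dominant} if $\la\cdot\al\geq0$ for all
simple roots $\al$, hence for all positive roots. Such a vector is
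weakly decreasing. It is therefore a partition unless $\la_n<0$, which
can happen only in types $A$ and $D$.

We call $v\to vs_i$ a \emph{step} when $v\cdot\al_i>0$. Equivalently,
$s_i$ increases the length of $v$, which is the number of positive
roots $\al$ with $v\cdot\al<0$. A non-dominant vector is the end of
some step, so every vector is reached from a dominant one by a
sequence of steps. Our inductions run along such sequences.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Divided differences and key polynomials}

We work over $\Q(\beta)$. All coefficients will lie in $\Z[\beta]$, so
that $\beta$ may be specialized at the end. The $s_i$ act on Laurent
polynomials in $\y$ through the exponents of the monomials $y^v$. Put
$d_i=1-y^{\al_i}$, except that $d_n=(1-y_n^2)/(1+\beta y_n)$ in type
$BC$. All the isobaric divided differences of \cite{FL} are then given
by one formula:
\begin{equation}\label{eq:pi}
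  f\,\hpi_i=\frac{f^{s_i}-f}{d_i}\,,\qquad \pi_i=1+\hpi_i\,.
\end{equation}
A factor invariant under $s_i$ commutes with $\hpi_i$, and a function
invariant under $s_i$ is annihilated by $\hpi_i$.

The \emph{key polynomials} are defined by $K_\la=\hK_\la=y^\la$ for
$\la$ dominant, and
\begin{equation}\label{eq:key}
  K_{vs_i}=K_v\,\pi_i\,,\qquad \hK_{vs_i}=\hK_v\,\hpi_i
  \qquad\text{for each step } v\to vs_i\,.
\end{equation}
This is the definition of \cite{FL}, extended to all $v\in\Z^n$ by
allowing $\la_n<0$. The result does not depend on the sequence of
steps; this is classical \cite{Demazure}, and is also recovered at the
end of Section~\ref{se:orth}. For $v\in\N^n$, only
$s_1,\ldots,s_{n-1}$ occur and the type is irrelevant. Otherwise we
indicate it by a superscript when necessary.

Let us say that $y^u$ is \emph{shorter} than $y^v$, and $y^v$
\emph{longer} than $y^u$, when $\|u\|<\|v\|$.

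\begin{lemma}\label{le:short}
Modulo monomials shorter than $y^u$, one has
$$ y^u\,\hpi_i\ \equiv\ y^{us_i},\quad 0,\quad -y^u
 \qquad\text{according as}\qquad u\cdot\al_i>0,\quad =0,\quad <0\,. $$
Consequently, $K_v$ contains no monomial longer than $y^v$, and
$\hK_v$ equals $y^v$ plus a combination of shorter monomials.
\end{lemma}

\Proof In the first case, $u=us_i+k\al_i$ for some integer $k\geq1$,
and
$$ y^u\,\hpi_i=y^{us_i}\bigl(1+y^{\al_i}+\cdots+y^{(k-1)\al_i}\bigr), $$
with an extra factor $1+\beta y^{\al_n/2}$ when $i=n$ in type $BC$.
Every exponent other than $us_i$ lies strictly between $u$ and $us_i$.
These two points have the same norm, so such an exponent has a smaller
norm. The other two cases follow from
$y^u\hpi_i=-y^{us_i}\hpi_i$, and the last assertion follows by
induction from (\ref{eq:key}). \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Scalar products}

According to the type, let $\Delta$ be
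$\Delta^A=\prod_{i<j}(1-y_i/y_j)$, or
$$ \Delta^{BC}=\Delta^A\,\frac{\prod_{i\leq j}(1-y_iy_j)}{\prod_i(1+\beta y_i)}\,,
 \qquad\text{or}\qquad
 \Delta^D=\Delta^A\prod_{i<j}(1-y_iy_j)\,, $$
with $(1+\beta y_i)^{-1}$ expanded in nonnegative powers of $y_i$. For
Laurent polynomials $f,g$, put
$$ (f,g)=CT\bigl(fg\,\Delta\bigr), $$
where $CT$ is the constant term in $\y$. These are the scalar products
of \cite{FL}, up to a sign and, in type $A$, a change of variables in
$g$.

\begin{lemma}\label{le:adjoint}
The operators $\hpi_i$ and $\pi_i$ are self-adjoint.
\end{lemma}

\Proof The reflection $s_i$ permutes the factors of $\Delta/d_i$ and
preserves constant terms. Hence
$$ (f\hpi_i,g)=CT\bigl((f^{s_i}g-fg)\,\Delta/d_i\bigr)
  =CT\bigl((fg^{s_i}-fg)\,\Delta/d_i\bigr)=(f,g\hpi_i)\,, $$
and the same follows for $\pi_i=1+\hpi_i$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Orthogonality}\label{se:orth}

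\begin{proposition}\label{pro:dual}
For all $u,v\in\Z^n$, one has $(K_v,\hK_u)=\delta_{-v,u}$. Every
Laurent polynomial $f$ is the finite sum
\begin{equation}\label{eq:expand}
  f=\sum_{u\in\Z^n}(f,\hK_u)\,K_{-u}\,.
\end{equation}
\end{proposition}

\Proof We first show, by induction on $v$, that
\begin{eqnarray}
 (K_v,y^u) &=& \delta_{-v,u}\quad\text{if }\|u\|\leq\|v\|,\label{eq:a}\\
 (\hK_v,y^u) &=& 0\qquad\ \ \text{if }\|u\|<\|v\|.\label{eq:b}
\end{eqnarray}
The series $\Delta$ is $1$ plus terms in $y^\gamma$, where
$\gamma\neq0$ is a nonnegative combination of positive roots. If $v$
is dominant, then $v\cdot\gamma\geq0$ and so $\|v+\gamma\|>\|v\|$.
Thus $y^v\Delta$ is $y^v$ plus longer monomials, which gives both
statements.

Assume them for $v$, and let $v\to vs_i$ be a step. By
Lemma~\ref{le:adjoint},
$$ (K_{vs_i},y^u)=(K_v,y^u\pi_i)\,,\qquad
   (\hK_{vs_i},y^u)=(\hK_v,y^u\hpi_i)\,. $$
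By Lemma~\ref{le:short}, $y^u\pi_i$ and $y^u\hpi_i$ contain no
monomial longer than $y^u$. This gives (\ref{eq:b}) for $vs_i$. It also
shows that, for $\|u\|\leq\|v\|$, the product $(K_{vs_i},y^u)$ is the
coefficient of $y^{-v}$ in $y^u\pi_i$, that is, in
$$ y^u+y^{us_i},\quad y^u,\quad 0
 \qquad\text{according as}\qquad u\cdot\al_i>0,\quad =0,\quad <0\,. $$
Since $(-v)\cdot\al_i<0$, the monomial $y^{-v}$ can only be the
$y^{us_i}$ of the first case, and this happens exactly when $u=-vs_i$.
This is (\ref{eq:a}) for $vs_i$.

We now use the last assertion of Lemma~\ref{le:short}. If
$\|u\|\leq\|v\|$, then (\ref{eq:a}) gives
$(K_v,\hK_u)=(K_v,y^u)=\delta_{-v,u}$. If $\|u\|>\|v\|$, then $\hK_u$
is orthogonal to each monomial of $K_v$ by (\ref{eq:b}).

In particular, the $K_v$ with $\|v\|\leq r$ are linearly independent.
They lie in the span of the $y^v$ with $\|v\|\leq r$, hence are a basis
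of it, and (\ref{eq:expand}) follows. \qed

This proof remains valid if one defines each $K_v$, and independently
each $\hK_u$, by an arbitrary sequence of steps. As each of the two
bases determines the other, the choice of the sequences is immaterial.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cauchy-type kernels}

Let $\Gamma=\prod_{i\leq j}(1-x_i/y_j)^{-1}$. In types $A$, $BC$, $D$
respectively, put
$$ \Omega=\Gamma,\quad \Omega^{BC},\quad \Omega^D\big|_{x_n=0}\,,
 \qquad\text{and}\qquad m=n,\quad n,\quad n-1\,. $$
Let $P$ be the set of $v\in\N^n$ such that $v_j=0$ for $j>m$. The
kernel $\Omega$ is a power series in $x_1,\ldots,x_m$ whose
coefficients are Laurent polynomials in $\y$, and scalar products are
taken coefficient by coefficient. In view of (\ref{eq:expand}), we
have to compute the $(\Omega,\hK_u)$. We begin with dominant indices.

\begin{lemma}\label{le:dominant}
Let $\la$ be dominant. Then $(\Omega,y^\la)=x^\la$ if $\la\in P$, and
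$(\Omega,y^\la)=0$ otherwise.
\end{lemma}

\Proof For every power series $h(\x,\y)$ without negative exponents,
\begin{equation}\label{eq:repro}
  CT\bigl(h(\x,\y)\,\Gamma\Delta^A\bigr)=h(\x,\x)\,.
\end{equation}
Indeed, write
$$ \Gamma\Delta^A=\prod_{i=1}^n\Bigg[\frac{1}{1-x_i/y_i}\
      \prod_{j>i}\frac{1-y_i/y_j}{1-x_i/y_j}\Bigg]. $$
If $g$ contains no negative power of $y_1$, the constant term in $y_1$
of $g/(1-x_1/y_1)$ is $g|_{y_1=x_1}$. Since only the first bracket
involves $y_1$, taking the constant term in $y_1$ removes this bracket
and replaces $y_1$ by $x_1$ in $h$. The same then holds for
$y_2,\ldots,y_n$ in turn, which proves (\ref{eq:repro}).

Now $\Omega\Delta=H\,\Gamma\Delta^A$, where $H=1$ in type $A$, while in
types $BC$ and $D$ (before putting $x_n=0$) the series $H$ is
$$ \frac{\prod_{i<j}(1-x_ix_j)\prod_{i\leq j}(1-y_iy_j)}
        {\prod_{i,j}(1-x_iy_j)}\prod_i\frac{1+\beta x_i}{1+\beta y_i}
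 \quad\text{and}\quad
   \frac{\prod_{i\leq j}(1-x_ix_j)\prod_{i<j}(1-y_iy_j)}
        {\prod_{i,j}(1-x_iy_j)}\,. $$
In every case $H(\x,\x)=1$. For a partition $\la$, formula
(\ref{eq:repro}) with $h=y^\la H$ therefore gives
$(\Omega,y^\la)=x^\la$, with $x_n=0$ in type $D$, as required.

There remains the case $\la_n<0$. In type $A$, the product
$y^\la\Omega\Delta$ contains only negative powers of $y_n$, and has no
constant term. In type $D$, both $\Omega$ and $\Delta$ are invariant
under $y_n\mapsto1/y_n$. We may thus change the sign of $\la_n$, and we
obtain a partition outside $P$, for which the scalar product is $0$.
\qed

Superscripts $x$ and $y$ will show on which variables an operator
acts.

\begin{lemma}\label{le:exchange}
One has $\Omega\,\hpi_i^y=\Omega\,\hpi_i^x$ for $i<m$, and
$\Omega\,\hpi_i^y=0$ for $i\geq m$.
\end{lemma}

\Proof For $i<m$, the quotient $\Omega/(1-x_{i+1}/y_i)$ is symmetric in
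$x_i,x_{i+1}$ and also in $y_i,y_{i+1}$. The first statement thus
reduces to
$$ (1-x_{i+1}/y_i)\,\hpi_i^y\ =\ x_{i+1}/y_i\ =\
   (1-x_{i+1}/y_i)\,\hpi_i^x\,, $$
which is clear from (\ref{eq:pi}). The second statement is empty in
type $A$. In the other types $\Omega$ is invariant under
$y_n\mapsto1/y_n$, and in type $D$ it is also symmetric in
$y_{n-1},y_n$, because $x_n=0$. Hence $\Omega$ is invariant under
$s_i^y$ for $i\geq m$. \qed

The three expansions now follow from one induction.

\begin{theorem}[Fu--Lascoux]\label{th:main}
The kernels expand as
\begin{eqnarray}
 \Omega^A &=& \sum_{v\in\N^n}\hK_v(\x)\,K_{v\omega}(\y)\,,\label{eq:A}\\
 \Omega^{BC} &=& \sum_{v\in\N^n}\hK_v(\x)\,K^{BC}_{-v}(\y)\,,\label{eq:BC}\\
 \Omega^{D}\big|_{x_n=0} &=&
   \sum_{v\in\N^n:\,v_n=0}\hK_v(\x)\,K^{D}_{-v}(\y)\,.\label{eq:D}
\end{eqnarray}
\end{theorem}

\Proof By (\ref{eq:expand}), $\Omega=\sum_{v\in\Z^n}G_v(\x)\,K_{-v}(\y)$,
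where $G_v=(\Omega,\hK_v(\y))$. We claim that
$$ G_v=\hK_v(\x)\quad\text{if }v\in P,\qquad
   G_v=0\quad\text{if }v\notin P. $$
For dominant $v$, this is Lemma~\ref{le:dominant}. Suppose that it
holds for $v$, and let $v\to vs_i$ be a step. Lemmas \ref{le:adjoint}
and \ref{le:exchange} give
$$ G_{vs_i}=\bigl(\Omega\,\hpi_i^y,\hK_v(\y)\bigr)=
  \begin{cases} G_v\,\hpi_i^x & \text{if } i<m,\\
                0 & \text{if } i\geq m.\end{cases} $$
If $i<m$, then $s_i$ preserves $P$ and its complement, and the claim
for $vs_i$ follows from (\ref{eq:key}). If $i\geq m$, then
$p\cdot\al_i\geq0$ for all $p\in P$, whereas $vs_i\cdot\al_i<0$. So
$vs_i\notin P$, and the claim holds again.

We have proved (\ref{eq:BC}), (\ref{eq:D}), and
$\Gamma=\sum_{v\in\N^n}\hK_v(\x)\,K^A_{-v}(\y)$. In this last identity,
substitute $1/y_{n+1-j}$ for $y_j$, that is, $y^{-u\omega}$ for $y^u$.
The substitution preserves the set of dominant monomials of type $A$,
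and exchanges $s_i,d_i$ with $s_{n-i},d_{n-i}$, hence $\pi_i$ with
$\pi_{n-i}$. It therefore sends $K^A_{-v}$ to $K_{v\omega}$. It also
sends $\Gamma$ to $\Omega^A$, which gives (\ref{eq:A}). \qed

The proof also accounts for the shape of the kernels. Their numerators
are forced by the condition $H(\x,\x)=1$, and the specialization
$x_n=0$ is what makes $\Omega^D$ invariant under the last reflection
of type $D$.

\begin{thebibliography}{99}

\bibitem{AE} O. Azenhas and A. Emami, An analogue of the
Robinson--Schensted--Knuth correspondence and non-symmetric Cauchy
kernels for truncated staircases, \emph{European J. Combin.} 46
(2015), 16--44.

\bibitem{BHMPS} J. Blasiak, M. Haiman, J. Morse, A. Pun and G. H.
Seelinger, Flagged LLT polynomials, nonsymmetric plethysm, and
nonsymmetric Macdonald polynomials, arXiv:2506.09015.

\bibitem{CK} S.-I. Choi and J.-H. Kwon, Lakshmibai--Seshadri paths and
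non-symmetric Cauchy identity, arXiv:1611.10089.

\bibitem{Demazure} M. Demazure, Une nouvelle formule des caract\`eres,
\emph{Bull. Sci. Math.} 98 (1974), 163--172.

\bibitem{FKM} E. Feigin, A. Khoroshkin and I. Makedonskyi, Cauchy
identities for staircase matrices, arXiv:2411.03117.

\bibitem{FL} A. M. Fu and A. Lascoux, Non-symmetric Cauchy kernels for
the classical groups, \emph{J. Combin. Theory Ser. A} 116 (2009),
903--917. Statements are numbered as in arXiv:math/0612828.

\bibitem{Ion} B. Ion, Nonsymmetric Macdonald polynomials and Demazure
characters, \emph{Duke Math. J.} 116 (2003), 299--318.

\bibitem{vdK} W. van der Kallen, Longest weight vectors and excellent
filtrations, \emph{Math. Z.} 201 (1989), 19--31.

\bibitem{KM} A. Khoroshkin and I. Makedonskyi, Bubble sort and Howe
duality for staircase matrices, arXiv:2502.21184.

\bibitem{Lascoux} A. Lascoux, Double crystal graphs, in \emph{Studies
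in Memory of Issai Schur}, Progr. Math. 210, Birkh\"auser, 2003,
95--114.

\bibitem{Littlewood} D. E. Littlewood, \emph{The Theory of Group
Characters and Matrix Representations of Groups}, 2nd ed., Oxford
University Press, 1950.

\bibitem{MN} K. Mimachi and M. Noumi, A reproducing kernel for
nonsymmetric Macdonald polynomials, \emph{Duke Math. J.} 91 (1998),
621--634. Statements are numbered as in arXiv:q-alg/9610014.

\bibitem{Pena} L. Pena, Cauchy identities for skew Ferrers shapes via
RSK and keys, arXiv:2609.15852.

\end{thebibliography}

\end{document}
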